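\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}

\def\RR{\mathbb R}
\def\calN{\mathcal N}
\def\calP{\mathcal P}
\def\calT{\mathcal T}
\def\bx{\boldsymbol x}
\def\by{\boldsymbol y}
\def\bh{\boldsymbol h}
\def\bg{\boldsymbol g}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Optimal Proportional Fairness in Dynamic Resource Allocation under a Hard Cap on Disruptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents arrive and depart one at a time and share resources under arbitrary packing
constraints. At each event, the rates of at most $k$ agents may be changed, and every agent
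should always receive a fraction $1/c$ of its proportionally fair rate. For arrivals to a
single resource, the best factor $c$ is known to be $1+\Theta(1/k)$. We determine it for
general constraints. If at most $n$ agents are present at any time and $n/k$ is large, then
the optimal value of $\log c$ is of order
$\log(n/k)\min\{1,(k^{-1}\log\log(n/k))^{1/2}\}$. In particular, a cap of order
$\varepsilon^{-2}\log^2 n\,\log\log n$ is necessary and sufficient for $c=1+\varepsilon$, and a
subpolynomial factor is achievable if and only if $k/\log\log n\to\infty$. The upper bound is
attained by a deterministic policy, and the lower bound needs only arrivals. The iterated
logarithm in the cap is the price of a guarantee that holds at every event against arrivals
that react to past allocations.
\end{abstract}

\section{Introduction}

Let $\calN$ be a finite set of agents who may ask for a share of a pool of resources. The rate
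vectors that can be served form a set $\calP\subset\RR_+^{\calN}$. We assume that $\calP$ is
compact, convex and downward closed, and that it contains a vector with positive entries. The
main example is a packing polytope $\{\by\ge 0: B\by\le\boldsymbol 1\}$, where the nonnegative
matrix $B$ has one row per resource. When $S\subset\calN$ is the set of agents present, the
\emph{proportionally fair} allocation \citep{Nash,Kelly} is
\begin{equation}\label{PF}
\bx(S)=\arg\max\Big\{\sum_{i\in S}\log y_i:\ \by\in\calP,\ y_i=0\text{ for }i\notin S\Big\}.
\end{equation}

The population evolves through sets $S_0=\varnothing,S_1,S_2,\dots$ of size at most $n$. At each
event one agent arrives or one agent leaves for good. A \emph{policy} knows $\calP$ and $n$.
After seeing $S_t$, it chooses an allocation $\by(t)\in\calP$ supported on $S_t$. An agent
$i\in S_{t-1}\cap S_t$ is \emph{disrupted} at time $t$ if $y_i(t)\neq y_i(t-1)$. Following
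\eqref{PF} exactly may disrupt everybody at every event. We say that a policy has
\emph{cap} $k$ if it never disrupts more than $k$ agents at one event, and that it is
\emph{$c$-fair} if
\begin{equation}\label{fair}
y_i(t)\ge x_i(S_t)/c\qquad\text{for all $t$ and all $i\in S_t$}.
\end{equation}
Both properties are required for every sequence of events. Our object of study is
\[
c^*(n,k)=\inf\big\{c\ge 1:\ \text{every $\calP$ admits a deterministic $c$-fair policy with cap $k$}\big\}.
\]

This paper makes three contributions.
\begin{enumerate}[(a)]
\item We give a deterministic policy that is $(1+\varepsilon)$-fair with a cap of order
$\varepsilon^{-2}\log^2n\,\log\log n$. It handles arrivals and departures, and its guarantee does
not depend on the number of resources or on the entries of $B$.
\item We prove a matching lower bound. Together, the two results give
\begin{equation}\label{rate}
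\log c^*(n,k)\asymp\varphi(n,k):=\log(n/k)\,\min\bigg\{1,\Big(\frac{\log\log(n/k)}{k}\Big)^{1/2}\bigg\}
\end{equation}
for all $k\ge1$ and $n\ge 2^{18}k$.
\item We show that the factor $\log\log n$ in the cap disappears if the events are fixed in
advance and the cap may be exceeded with small probability.
\end{enumerate}

\subsection{Related work}

Multi-resource division with arriving agents and irrevocable allocations was studied by
\citet{KPS}. The model with a cap on disruptions is due to \citet{FPV15} and was developed in
\citep{FPV17,VPF}; see \citep{LLL} for general valuations. The agent-by-agent benchmark
\eqref{fair} is also the one used by \citet{CGG} in mechanism design. We recall the two results
closest to ours. Neither is used in our proofs.

\begin{theorem}[\citealp{FPV15}]\label{th:FPV}
Suppose that agents only arrive and share one resource, $\calP=\{\by\ge0:\sum_i y_i\le1\}$. The
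best factor achievable with cap $k$ tends to $(k+1)\log(1+1/k)$ as $n\to\infty$.
\end{theorem}

Thus, for one resource, a constant cap gives a constant factor, and this factor tends to one
as the cap grows. The next result allows other targets, but it counts disruptions on average.

\begin{theorem}[\citealp{IMMP}]\label{th:IMMP}
Suppose that agents only arrive, and that a target allocation is to be approximated within a
constant factor. If one resource is split in proportion to arbitrary weights, the optimal number
of disruptions per agent is $\Theta(\log^*n)$. For general targets under which an arrival never
increases an existing share, it is $\Theta(\log n)$.
\end{theorem}

The same paper extends these results to a setting with several resources. The monotonicity
assumption fails for \eqref{PF}, however. Under the constraints $y_1+y_2\le1$ and $y_2+y_3\le1$,
the arrival of agent~3 raises the rate of agent~1 from $1/2$ to $2/3$. In larger systems a rate
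can go up and down many times. To our knowledge, the counterpart of Theorem~\ref{th:FPV} for
general packing constraints was open. A related question, how to schedule with few
preemptions, is studied by \citet{BIL} for algorithms with access to predictions.

Several of our tools are classical. Dyadic chaining and logarithmic profiles come from the
Rademacher--Menshov theorem and the examples showing that it is sharp \citep{KS}. Dyadic lazy
updates are used in interior point methods \citep{LV}. The game in
Section~\ref{sec:lower-proof} resembles the cup games of \citet{DS}, and the random offsets in
Proposition~\ref{prop:random} are borrowed from \citet{BFK}. The new ingredients are the
sharing of one budget among all time scales, and an adversary that attacks several ranges of
scales at once.

\subsection{Additional notation}

We write $[m]=\{1,\dots,m\}$ and $H_m=\sum_{j\le m}1/j$. The relation $u\asymp v$ means that
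$u/v$ lies between two positive absolute constants. For times $s\le t$, we put
\[
\delta_i(s,t)=\big|\log x_i(S_t)-\log x_i(S_s)\big|\qquad\text{if } i\in S_s\cap S_t,
\]
and $\delta_i(s,t)=0$ otherwise. The triangle inequality holds for $\delta_i$ during the stay of
agent $i$. A \emph{dyadic interval of level $j$} is an interval $I=[p2^j,(p+1)2^j]$ with integer
$p\ge0$, and $\delta_i(I)$ is the value of $\delta_i$ at its endpoints.

\subsection{Agenda}

Section~\ref{sec:main} describes the policy and states its guarantee.
Section~\ref{sec:discussion} contains the lower bound, the role of adaptivity and two
extensions. Open questions are listed in Section~\ref{sec:conclusion}. The upper bounds are
proved in Section~\ref{sec:proofs} and the lower bound in Section~\ref{sec:lower-proof}.

\section{Fairness guarantees under a cap}\label{sec:main}

The constraints enter the analysis through a single inequality. First-order optimality in
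\eqref{PF} and the curvature of the logarithm give
\begin{equation}\label{holder}
\sum_{i\in\calN}\delta_i(s,t)^2\le t-s\qquad\text{for all }s\le t;
\end{equation}
see Lemma~\ref{lem:stab}. So the logarithms of the fair rates follow a curve that is
$1/2$-H\"older in the Euclidean norm. The task is to track this curve in the supremum norm while
changing $k$ coordinates at a time.

Fix $1\le k\le n$ and set
\begin{equation}\label{param}
L=\lceil\log_2(4n/k)\rceil,\qquad a=32L\Big(\frac{H_{L+1}}{k}\Big)^{1/2},\qquad
\theta_\ell=\frac a2-\frac{\ell a}{4L}\quad(0\le\ell\le L).
\end{equation}
Each present agent $i$ has a \emph{reference time} $s_i$, initially its arrival time, and
receives the rate $e^{-a/2}x_i(S_{s_i})$. To \emph{refresh} the agent at time $t$ means to set
$s_i=t$. After seeing $S_t$, the policy performs two steps.
\begin{enumerate}
\item For every $\ell\in\{0,\dots,L\}$ such that $2^\ell$ divides $t$, each present agent with
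$\delta_i(s_i,t)\ge\theta_\ell$ receives a \emph{ticket of level $\ell$}.
\item The ticket holders are ranked by the lowest level of a ticket they hold, lowest first.
The first $k$ of them are refreshed, or all of them if there are fewer than $k$.
\end{enumerate}
All tickets of an agent are cancelled when it is refreshed or leaves.

\begin{theorem}\label{th:upper}
For every $\calP$ and every sequence of events, this policy has cap $k$ and satisfies
\[
e^{-a}x_i(S_t)\le y_i(t)\le x_i(S_t)\qquad\text{for all $t$ and all }i\in S_t.
\]
In particular, its allocations are feasible and $e^a$-fair.
\end{theorem}

Tickets of high level are issued rarely, at a low threshold, and may wait for a long time.
They clear the agents who have drifted slowly, before these become urgent all at once. It
matters that all levels draw on one budget. Reserving a separate budget for each level would, in
the same analysis, replace $H_{L+1}$ by $L$.

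For very small $k$, a static rule does better. Giving each agent the rate $x_i(\{i\})/n$ is
feasible by convexity, disrupts nobody, and is $n$-fair. Therefore,
\begin{equation}\label{upper}
\log c^*(n,k)\le\min\big\{\log n,\ 32L(H_{L+1}/k)^{1/2}\big\}.
\end{equation}
If $n\ge2^{18}k$, the right-hand side is at most a constant times $\varphi(n,k)$. Indeed,
$L\asymp\log(n/k)$ and $H_{L+1}\asymp\log\log(n/k)$, while $\log n\le2\log(n/k)$ whenever
$k\le\log\log(n/k)$.

\section{Optimality, role of adaptivity and extensions}\label{sec:discussion}

We first show that \eqref{upper} has the right order. We then explain where the iterated
logarithm comes from, and finally consider weights and scheduling.

\subsection{Lower bound for every policy}

\begin{theorem}\label{th:lower}
There is an absolute constant $A>0$ with the following property. For all $k\ge1$ and
$n\ge2^{18}k$, there is a packing polytope on which every policy with cap $k$ fails to be
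$\exp(A\varphi(n,k))$-fair along some sequence of at most $n$ arrivals and no departures.
\end{theorem}

The adversary in the proof only observes past allocations. The theorem therefore also applies
to randomized policies, provided that arrivals may react to these allocations. Combining it with
\eqref{upper} gives our main result.

\begin{corollary}\label{cor}
Relation \eqref{rate} holds for all $k\ge1$ and $n\ge2^{18}k$. In particular:
\begin{enumerate}[(i)]
\item For $n$ larger than an absolute constant and $n^{-1/3}\le\varepsilon\le1$, the least cap
that permits $(1+\varepsilon)$-fairness for every $\calP$ is of order
$\varepsilon^{-2}\log^2n\,\log\log n$.
\item We have $c^*(n,k_n)=n^{o(1)}$ if and only if $k_n/\log\log n\to\infty$.
\end{enumerate}
\end{corollary}

For (i) and (ii), note that $c^*$ is nonincreasing in $k$ and that $\log(n/k)\asymp\log n$ for
$k\le n^{3/4}$. The second claim contrasts with Theorem~\ref{th:FPV}. There is an absolute
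constant $\gamma>0$ such that $c^*(n,k)\ge n^{\gamma}$ for every fixed $k$ and all large $n$. No
constant cap, however large, brings the exponent below $\gamma$.

\subsection{Events fixed in advance}

The lower bound relies on an adversary that sees who has been disrupted. Without this
information, a smaller cap is enough.

\begin{proposition}\label{prop:random}
Let $a>0$ and $\mu=1+32a^{-2}H_n\log_2(2n)$. There is a randomized policy that is $e^a$-fair on
every run and has the following property. For every sequence of events fixed in advance and every
$t$, more than $2\mu$ agents are disrupted at time $t$ with probability at most $e^{-\mu/3}$.
\end{proposition}

For $a=\log(1+\varepsilon)$ with $\varepsilon\le1$, the quantity $\mu$ is of order
$\varepsilon^{-2}\log^2n$, which is the order suggested by the Rademacher--Menshov inequality. So
the factor $\log\log n$ in Corollary~\ref{cor} cannot be detected by any fixed sequence of events.

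\subsection{Weights and scheduling}

Suppose that the objective in \eqref{PF} is $\sum_{i\in S}w_i\log y_i$ with $1\le w_i\le W$. The
proof of Lemma~\ref{lem:stab} then gives \eqref{holder} with $W(t-s)$ on the right-hand side.
Hence Theorem~\ref{th:upper} holds with $a$ multiplied by $W^{1/2}$. For unrestricted weights with
arrivals and departures, \citet{IMMP} prove strong lower bounds.

Proportional fairness is also a standard rule for scheduling jobs of unknown sizes under packing
constraints \citep{IKM,JLZ}. Given $n$ jobs, simulate this rule at speed $e^{-a}$, and apply our
policy to the set of jobs alive in the simulation. Each real job runs at least as fast as its
simulated copy. It therefore finishes no later, and its size is known by the time the simulation
needs it. Thus every completion time is at most that of proportional fairness at speed $e^{-a}$,
while each release or simulated completion changes the rates of at most $k$ other jobs.

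\section{Conclusion}\label{sec:conclusion}

We have determined, up to absolute constants in $\log c$, the trade-off between a hard cap on
disruptions and proportional fairness under general packing constraints. The answer has a
threshold at $k\asymp\log\log n$, and a constant factor requires a cap of order
$\log^2n\,\log\log n$.

Two questions remain. The polytope in our lower bound has a very large number of resources, and
we do not know whether polynomially many would suffice. Also, we have counted only disruptions:
the policy solves \eqref{PF} at each event, and we have made no attempt to reduce this
computational cost.

\section{Proofs of the upper bounds}\label{sec:proofs}

Both proofs use \eqref{holder}, which is established in Section~\ref{ssec:aux}.

\subsection{Proof of Theorem~\ref{th:upper}}

The policy has cap $k$ by construction. A ticket of level $\ell$ issued at time $t$ is given the
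\emph{deadline} $t+2^\ell-1$. It is \emph{late} if it is still held at the end of that step. We
show that no ticket is late. For $\ell=0$, this means that $\delta_i(s_i,t)<a/2$ for all present
agents at the end of every step, which is the claim of the theorem.

Suppose that some ticket is late, and choose one with the earliest deadline. Let $\ell_0$ be its
level and $t_0$ its time of issue. At each of the times $t_0,\dots,t_0+2^{\ell_0}-1$, its holder
was passed over. So the policy refreshed $k$ agents holding tickets of level at most $\ell_0$.
These tickets were issued at time $t_0$ or later. Indeed, $2^{\ell_0}$ divides $t_0$, so an older
ticket of level at most $\ell_0$ has a deadline before $t_0$ and is not late.

We thus have $k2^{\ell_0}$ refreshes. To each of them we attach the agent $i$, its reference time
$s$ just before the refresh, and the level $\ell\le\ell_0$ and issue time $t'\ge t_0$ of one of its
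tickets. Since this ticket had not been cancelled,
\begin{equation}\label{ticket}
s<t',\qquad 2^\ell\text{ divides }t',\qquad \delta_i(s,t')\ge\theta_\ell\ge a/4 .
\end{equation}
We will show that there are fewer than $k2^{\ell_0}$ such refreshes.

If $\ell_0=L$, let $t_-=t_0$. Otherwise, let $t_-$ be the largest multiple of $2^{\ell_0+1}$ not
exceeding $\max(0,t_0-2^{\ell_0+1})$. The window $\mathcal W=[t_-,t_0+2^{\ell_0}-1]$ has length
less than $2^{\ell_0+2}$, and the dyadic intervals it contains have level at most $L$. Define
\[
u_{ij}^2=\sum_{I\subset\mathcal W\text{ dyadic of level }j}\delta_i(I)^2,\qquad u_{ij}\ge0 .
\]
Dyadic intervals of the same level do not overlap, so \eqref{holder} gives
\begin{equation}\label{budget}
\sum_i u_{ij}^2\le2^{\ell_0+2}\qquad\text{for every }j.
\end{equation}

\paragraph{Refreshes with $s\ge t_-$.}
The interval $[s,t']\subset\mathcal W$ is a union of non-overlapping dyadic intervals, at most two
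of each level. By \eqref{ticket} and the Cauchy--Schwarz inequality,
\[
(a/4)^2\le2(L+1)\sum_{I\subset[s,t']\text{ dyadic}}\delta_i(I)^2 .
\]
For different refreshes of the same agent, the intervals $[s,t']$ do not overlap. Summing over
the refreshes and using \eqref{budget} and \eqref{param}, we see that their number is at most
\[
\frac{16}{a^2}\cdot2(L+1)^2\,2^{\ell_0+2}\le\frac{512L^2}{a^2}\,2^{\ell_0}\le\frac k2\,2^{\ell_0}.
\]

\paragraph{Refreshes with $s<t_-$.}
Each agent has at most one such refresh, and it is present at time $t_-$. If $\ell_0=L$, their
number is thus at most $n\le k2^{\ell_0}/4$.

Now let $\ell_0<L$. Since $t_->s\ge1$, we have $t_-+2^{\ell_0+1}\le t_0$. The agent was not
refreshed during $[t_-,t_0-1]$. A ticket of level $\ell_0+1$ issued to it at time $t_-$ would
therefore have been late, with a deadline before $t_0$. Hence it received none, that is,
$\delta_i(s,t_-)<\theta_{\ell_0+1}$. With $M=\ell_0+1-\ell\ge1$, it follows from \eqref{ticket} that
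\[
\delta_i(t_-,t')\ge\theta_\ell-\theta_{\ell_0+1}=\frac{Ma}{4L}.
\]
The binary expansion of $t'-t_-$ splits $[t_-,t']$ into dyadic intervals, at most one of each level
from $\ell$ to $\ell_0+1$. Put $U_i=\sum_{r=1}^{\ell_0+2}u_{i,\ell_0+2-r}^2/r$. Then
\[
\frac{Ma}{4L}\le\sum_{r=1}^{M+1}u_{i,\ell_0+2-r}
\le\Big(\sum_{r=1}^{M+1}r\Big)^{1/2}U_i^{1/2}\le M(3U_i)^{1/2}.
\]
The factor $M$ cancels, so $U_i\ge a^2/(48L^2)$ whatever the level of the ticket. On the other
hand, \eqref{budget} gives $\sum_iU_i\le2^{\ell_0+2}H_{L+1}$. The number of these refreshes is
therefore at most
\[
\frac{192L^2H_{L+1}}{a^2}\,2^{\ell_0}\le\frac k4\,2^{\ell_0}.
\]

In total there are at most $\frac34k2^{\ell_0}$ refreshes, a contradiction. Feasibility follows from
$\by(t)\le\bx(S_t)$, because $\calP$ is downward closed.\qed

\subsection{Proof of Proposition~\ref{prop:random}}

Agent $i$ again receives $e^{-a/2}x_i(S_{s_i})$, but the rule for refreshing changes. On arrival,
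the agent gets a counter drawn uniformly from $[0,1)$, independently of the others. At each later
time $t$ of its stay, the counter is increased by
\[
\gamma_i(t)=\frac1n+\frac{32\log_2(2n)}{a^2}\sum_{r=1}^{\min(n,t)}\frac{\delta_i(t-r,t)^2}{r^2}.
\]
The agent is refreshed whenever the integer part of its counter changes.

Let $s$ be the reference time of $i$ at the end of step $t$. Then $\sum_{s<v\le t}\gamma_i(v)<1$.
This implies $t-s<n$ and
\[
\sum_{s\le u<v\le t}\frac{\delta_i(u,v)^2}{(v-u)^2}<\frac{a^2}{32\log_2(2n)} .
\]
Lemma~\ref{lem:GRR} in the appendix gives $\delta_i(s,t)\le a/2$. The policy is therefore feasible
and $e^a$-fair.

For a fixed sequence of events, the numbers $\gamma_i(t)$ are deterministic. At time $t$, the agents
are thus refreshed independently, with probabilities $\min\{1,\gamma_i(t)\}$. By \eqref{holder}, these
probabilities sum to at most $\mu$. The Chernoff bound completes the proof.\qed

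\subsection{Auxiliary results}\label{ssec:aux}

The first lemma is the usual criterion for proportional fairness \citep{Kelly}.

\begin{lemma}\label{lem:kkt}
Let $\bx\in\calP$ be positive on $S$ and zero elsewhere. Then $\bx=\bx(S)$ if and only if
$\sum_{i\in S}y_i/x_i\le|S|$ for all $\by\in\calP$.
\end{lemma}

\begin{proof}
The restriction of $\by$ to $S$ belongs to $\calP$. At the maximizer, the derivative of the
objective towards this point is nonpositive, which is the stated inequality. Conversely, the
inequality and $\log z\le z-1$ give $\sum_{i\in S}\log(y_i/x_i)\le0$. The maximizer is unique by
strict concavity.
\end{proof}

\begin{lemma}\label{lem:stab}
For all $S,S'\subset\calN$,
$\ \sum_{i\in S\cap S'}\big(\log x_i(S)-\log x_i(S')\big)^2\le|S\triangle S'|$.
In particular, \eqref{holder} holds.
\end{lemma}

\begin{proof}
Put $r_i=x_i(S')/x_i(S)$ for $i\in S\cap S'$. Applying Lemma~\ref{lem:kkt} to $S$ and to $S'$ gives
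$\sum r_i\le|S|$ and $\sum r_i^{-1}\le|S'|$. Hence $\sum(r_i+r_i^{-1}-2)\le|S\triangle S'|$. It
remains to use $r+r^{-1}-2\ge(\log r)^2$ and $|S_s\triangle S_t|\le t-s$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower-proof}

We reduce the problem to a game and then give a strategy for it. Throughout, $m=\lfloor n/4\rfloor$.
A sequence $\bh(0)=0,\bh(1),\dots,\bh(T)$ in $\RR^m$ is called \emph{admissible} if
\begin{equation}\label{adm}
\sum_{i=1}^m\big\{\cosh\big(2h_i(t)-2h_i(s)\big)-1\big\}\le\frac{t-s}{4}
\qquad\text{for all }0\le s\le t\le T .
\end{equation}
The game has two players. The \emph{defender} first names a set $R\subset[m]$ with $|R|\ge m/2$. In
round $t=1,2,\dots$, the \emph{attacker} announces $\bh(t)$, keeping the sequence admissible, and the
defender then marks at most $k$ coordinates. Marks are permanent. The attacker \emph{reaches height}
$b$ if, at the end of some round $T\le m$, an unmarked $i\in R$ has $h_i(T)\ge b$.

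\subsection{From the game to a packing polytope}

\begin{proposition}\label{prop:reduction}
Suppose that the attacker has a deterministic strategy that reaches height $b>0$ against every
defender. Then there is a packing polytope on which every policy with cap $k$ fails to be
$e^{b/6}$-fair along some sequence of at most $n$ arrivals.
\end{proposition}

\begin{proof}
The defender has finitely many ways to play. The initial segments of the sequences produced by the
strategy therefore form a finite rooted tree $\calT$ of depth at most $m$. Let $\bh(v)$ be the last
vector of the segment $v$, and put $N_v=m+\mathrm{depth}(v)\in[m,2m]$.

There are $2m$ \emph{foreground} agents $i^+$ and $i^-$, for $i\in[m]$. The \emph{background} agents
are $m$ initial agents and one agent for each node other than the root. The set $S_v$ consists of
the foreground agents, the initial agents, and the agents of the nodes on the path from the root to
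$v$. Thus $|S_v|=2m+N_v\le n$. Define a vector $\bx^v$, supported on $S_v$, by
\[
x^v_{i^{\pm}}=e^{\pm h_i(v)},\qquad x^v_j=N_v^{-1/2}\quad\text{for background agents }j\in S_v .
\]
The polytope has one resource per node:
\[
\calP=\Big\{\by\ge0:\ \sum_{j\in S_v}y_j/x^v_j\le|S_v|\ \text{ for all }v\in\calT\Big\}.
\]

We check that $\bx^w$ satisfies the constraint of $v$, for any two nodes $v$ and $w$. Let $u$ be
their last common ancestor, and put $p=N_v-N_u$ and $q=N_w-N_u$. By the inequality
$2\cosh(z+z')\le\cosh2z+\cosh2z'$ and by \eqref{adm}, the foreground agents contribute
\[
\sum_{i=1}^m2\cosh\big(h_i(w)-h_i(v)\big)\le2m+\frac{p+q}{4}.
\]
The sets $S_v$ and $S_w$ have $N_u$ background agents in common, and these contribute
\[
N_u\Big(\frac{N_v}{N_w}\Big)^{1/2}\le\frac12\Big(N_v+\frac{N_u^2}{N_w}\Big)
=N_v-\frac p2-\frac{qN_u}{2N_w}\le N_v-\frac{p+q}{4}.
\]
The total is at most $|S_v|$. Hence all the vectors $\bx^v$ are feasible, and Lemma~\ref{lem:kkt}
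shows that $\bx(S_v)=\bx^v$.

Let $a=b/6$, and suppose that a policy with cap $k$ is $e^a$-fair on $\calP$. Let the $3m$ agents of
the root $o$ arrive, and let $\by$ be the resulting allocation. The numbers $y_j/x^o_j-e^{-a}$, for
$j\in S_o$, are nonnegative by fairness. By feasibility, their sum is at most $3m(1-e^{-a})$. If
$y_{i^+}\ge e^{5a}$, the corresponding number is at least $e^{-a}(e^{6a}-1)\ge6(1-e^{-a})$. So the
set $R=\{i:y_{i^+}<e^{5a}\}$ has at least $m/2$ elements.

We now play the game with this set $R$. When the attacker moves to a node, the agent of that node
arrives. The defender marks those $i$ for which the policy disrupts $i^+$. At the end, some agent
$i^+$ with $i\in R$ has not been disrupted during the game and has a fair rate of at least $e^{6a}$.
Its actual rate is still less than $e^{5a}$, which contradicts fairness.
\end{proof}

\subsection{A strategy for the attacker}

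Let $\Lambda=\lfloor\frac12\log_2(n/k)\rfloor-3$, so that $\Lambda\ge6$. Let $J\ge1$ be the largest
integer with $3J2^J\le\Lambda$, and set
\[
\rho=\lceil4k/J\rceil,\qquad\beta=\frac1{42\sqrt\rho},\qquad M_q=J2^q\quad(0\le q<J).
\]
We will use the inequalities
\begin{equation}\label{room}
2^{\Lambda+2}\le\rho J2^\Lambda\le(4k+J)2^\Lambda\le5k4^\Lambda\le\frac{5n}{64}\le\frac m2 .
\end{equation}

\begin{proposition}\label{prop:attack}
The attacker has a deterministic strategy that reaches height $\beta\Lambda/9$ against every defender.
\end{proposition}

The attacker runs $J$ streams of short-lived peaks, each in its own range of time scales. Because the
ranges are disjoint, all the streams together cost no more in \eqref{adm} than a single stream using
all scales. The defender cannot keep up with all of them. The attacker then continues from the top
of a stream that was neglected.

\begin{proof}
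We write $\bh=\beta\bg$ and describe $\bg$. The play is divided into phases. Phase $p$ starts with an
integer $L_p$ and a set $R_p\subset R$ of $\rho J2^{L_p}$ unmarked coordinates. Only the coordinates
of $R_p$ move during this phase. We take $L_1=\Lambda$, and a suitable set $R_1$ exists by
\eqref{room}. A new phase is started as long as $L_p\ge\Lambda/2$, which ensures that $L_p\ge3M_q$ for
all $q$.

\paragraph{One phase.}
Write $L=L_p$. For $0\le q<J$, put $A_q=2^{L-2M_q}$ and $B_q=2^{L-M_q}$, and define
\[
\psi_q(u)=\int_{A_q}^{B_q}\mathbf 1\{z\ge|u|\}\,\frac{dz}{z}.
\]
This function equals $M_q\log2$ for $|u|\le A_q$ and vanishes for $|u|\ge B_q$. The intervals
$[A_q,B_q]$ lie in $[1,2^L]$. They do not overlap, since $B_{q+1}=A_q$.

Assign to each coordinate of $R_p$ a \emph{stream} $q$ and an integer \emph{peak time}
$\pi\in(2^L,2^{L+1}]$, so that each pair $(q,\pi)$ is used exactly $\rho$ times. After $\tau$ rounds of
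the phase, such a coordinate equals its value at the start of the phase plus $\psi_q(\tau-\pi)$. This
is consistent at $\tau=0$, because $\psi_q(-\pi)=0$.

For each $q$, split the peak times into blocks of $A_q$ consecutive integers. A \emph{pool} consists of
the $\rho A_q$ coordinates of stream $q$ whose peak times lie in one block. Its \emph{date} is the last
time of that block. At this date, every member of the pool has gained exactly $M_q\log2$.

The phase ends as soon as, at the end of a round, some pool with that date has at least half of its
members unmarked. This happens within $2^{L+1}$ rounds. Otherwise, since the pools partition $R_p$, the
defender would have marked more than $\rho J2^{L-1}\ge k2^{L+1}$ coordinates in $2^{L+1}$ rounds. The
phase lasts more than $2^L$ rounds, because all dates exceed $2^L$.

Select such a pool, let $q$ be its stream, and set $L_{p+1}=L-3M_q$. Since
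$2^{M_q-1}\ge2^{J-1}\ge J$, the pool has at least $\rho2^{L-2M_q-1}\ge\rho J2^{L_{p+1}}$ unmarked
members. We take $R_{p+1}$ among them. Every coordinate of $R_{p+1}$ has gained
\begin{equation}\label{gain}
\tfrac13(L_p-L_{p+1})\log2
\end{equation}
during phase $p$, and $L_p-L_{p+1}\ge3J$.

\paragraph{Height and duration.}
The play stops when $L_p<\Lambda/2$. The set $R_p$ is then nonempty and unmarked. By \eqref{gain}, its
coordinates satisfy $g_i\ge\frac16\Lambda\log2\ge\Lambda/9$. The number of rounds is at most
$\sum_p2^{L_p+1}\le2^{\Lambda+2}\le m$. It remains to check \eqref{adm}.

\paragraph{Admissibility within a phase.}
Let $\Phi(z)=\cosh(z/2)-1$. We claim that, if $s$ and $s+r$ belong to the same phase, then
\begin{equation}\label{onephase}
\sum_i\Phi\big(g_i(s+r)-g_i(s)\big)\le7\rho r .
\end{equation}
The left-hand side is at most $\rho\sum_{u\in\mathbb Z}\sum_q\Phi(\psi_q(u+r)-\psi_q(u))$. For a given $u$,
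put $v=\max\{1,\min(|u|,|u+r|)\}$. As the intervals $[A_q,B_q]$ do not overlap,
\[
\sum_q|\psi_q(u+r)-\psi_q(u)|\le\int_v^{v+r}\frac{dz}{z}=\log(1+r/v).
\]
The function $\Phi$ is even, and it is increasing and superadditive on $\RR_+$. Moreover, for $y\ge0$,
\[
\Phi(\log(1+y))=\frac{(\sqrt{1+y}-1)^2}{2\sqrt{1+y}}\le\min\Big\{\frac{\sqrt y}{2},\frac{y^2}{8}\Big\}.
\]
Each value of $v$ comes from at most six values of $u$. The left-hand side of \eqref{onephase} is
therefore at most
\[
6\rho\Big(\sum_{v=1}^r\frac12\sqrt{\frac rv}+\sum_{v>r}\frac{r^2}{8v^2}\Big)\le6\rho\Big(r+\frac r8\Big)\le7\rho r .
\]

\paragraph{Admissibility across phases.}
Let $s<t$, and let round $s+1$ belong to phase $p$ and round $t$ to phase $p'$. Only the coordinates
$i\in R_p$ move between times $s$ and $t$. For such a coordinate, let $e(i)$ be the largest index
$e\le p'$ with $i\in R_e$. Write
\[
g_i(t)-g_i(s)=z_{i1}+z_{i2}+z_{i3},
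\]
where the three terms are increments over parts of $[s,t]$. The term $z_{i1}$ comes from phase $p$. The
term $z_{i2}$ comes from the phases strictly between $p$ and $e(i)$. The term $z_{i3}$ comes from phase
$e(i)$ if $e(i)>p$, and is zero otherwise. Applying \eqref{onephase} to each phase gives
\[
\sum_i\big\{\Phi(z_{i1})+\Phi(z_{i3})\big\}\le7\rho(t-s).
\]

The terms $z_{i2}$ all vanish unless $p'\ge p+2$. In that case $[s,t]$ contains the whole of phase $p+1$,
so $t-s\ge2^{L_{p+1}}$. If $e(i)=e\ge p+2$, then \eqref{gain} gives $z_{i2}=\frac13(L_{p+1}-L_e)\log2$,
and hence $\Phi(z_{i2})\le2^{(L_{p+1}-L_e)/6}$. Since $|R_e|=\rho J2^{L_e}$ and
$L_{p+1}-L_e\ge3J(e-p-1)$,
\[
\sum_i\Phi(z_{i2})\le\rho J2^{L_{p+1}}\sum_{e=p+2}^{p'}2^{-\frac56(L_{p+1}-L_e)}
\le\rho2^{L_{p+1}}J\sum_{j\ge1}4^{-Jj}\le\rho(t-s).
\]
By convexity of the hyperbolic cosine, we obtain
\[
\sum_i\Big\{\cosh\frac{g_i(t)-g_i(s)}{6}-1\Big\}
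\le\frac13\sum_i\sum_{l=1}^3\Phi(z_{il})\le3\rho(t-s).
\]
Finally, the power series shows that $\cosh(\lambda z)-1\le\lambda^2(\cosh z-1)$ for $0\le\lambda\le1$. We
take $\lambda=12\beta$. The left-hand side of \eqref{adm} is then at most
$432\beta^2\rho(t-s)\le(t-s)/4$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}

By Propositions~\ref{prop:reduction} and~\ref{prop:attack}, there is a packing polytope on which no policy
with cap $k$ is $e^a$-fair along all sequences of at most $n$ arrivals, where
\[
a=\frac{\beta\Lambda}{54}=\frac{\Lambda}{2268\sqrt\rho}.
\]
We have $\rho\le5\max(1,k/J)$. For $n\ge2^{18}k$, we also have $\Lambda\asymp\log(n/k)$ and
$J\asymp\log\log(n/k)$. Hence $a\ge A\varphi(n,k)$ for an absolute constant $A>0$.\qed

\appendix
\section{A discrete Garsia--Rodemich--Rumsey inequality}

The following lemma is a discrete form of the inequality of \citet{GRR}. We include a proof in order to
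have an explicit constant.

\begin{lemma}\label{lem:GRR}
Let $f_1,\dots,f_N$ be real numbers and $E=\sum_{u<v}(f_v-f_u)^2/(v-u)^2$. Then
$(f_N-f_1)^2\le8E\log_2(2N)$.
\end{lemma}

\begin{proof}
Let $2^p\le N<2^{p+1}$. Denote by $\alpha_j$ and $\alpha'_j$ the means of the first and of the last $2^j$
numbers. For $j<p$,
\[
\alpha_{j+1}-\alpha_j=\frac{1}{2\cdot4^{j}}\sum_{u\le2^j<v\le2^{j+1}}(f_v-f_u).
\]
By the Cauchy--Schwarz inequality, the square of this difference is at most the contribution of the same
pairs $(u,v)$ to $E$. These sets of pairs are disjoint for different $j$, so $|\alpha_p-f_1|\le\sqrt{pE}$.
In the same way, $|\alpha'_p-f_N|\le\sqrt{pE}$.

Put $q=N-2^p$. If $q=0$, then $\alpha'_p=\alpha_p$. Otherwise,
$\alpha'_p-\alpha_p=(q2^p)^{-1}\sum_{u\le q,\,v>2^p}(f_v-f_u)$, and its square is at most $4^{-p}N^2E\le4E$.
Hence $(f_N-f_1)^2\le(2\sqrt p+2)^2E\le8(p+1)E$.
\end{proof}

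\end{document}
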